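# Zero entropy is equivalent to multidimensional consistency for quad equations of type Q

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact degrees of the iterates of every multi-affine quad equation of type Q, for arbitrary staircase initial data. The algebraic entropy takes exactly five values. It vanishes if and only if the equation is three-dimensionally consistent within type Q, and then the equation is equivalent to one of Q1–Q4. We also prove Viallet's degree formula for Q4 and $Q_V$, the Roberts–Tran recurrence for common factors in type Q, and at most quadratic degree growth for the whole Adler–Bobenko–Suris list.

## 1. Introduction

### Setting

Let $Q(x_1,x_2,x_3,x_4)$ be a complex multi-affine polynomial, viewed as a form of degree $(1,1,1,1)$ on $(\mathbb P^1)^4$. On each square $(m,n)$ of the lattice impose $Q=0$, with
$$x_1=x_{m,n},\quad x_2=x_{m+1,n},\quad x_3=x_{m,n+1},\quad x_4=x_{m+1,n+1}.$$

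For $\{i,j,k,l\}=\{1,2,3,4\}$, let $\Lambda_{ij}(x_i,x_j)$ be the $2\times2$ matrix of $Q$ as a bilinear form in $x_k,x_l$. When it is invertible, it encodes the Möbius map $x_k\mapsto x_l$ defined by $Q=0$. With subscripts on $Q$ denoting derivatives, put
$$h_{ij}=Q_kQ_l-QQ_{kl}=-\det\Lambda_{ij}.$$
This biquadratic defines $H_{ij}\subset\mathbb P^1\times\mathbb P^1$. The bottom, left, top and right edges carry $H_{12},H_{13},H_{34},H_{24}$.

Following Adler, Bobenko and Suris (ABS) [2], $Q$ is of **type Q** if none of these four sets contains a fibre of either projection. This condition is Zariski open and dense. We call $Q$ **matched** if $H_{34}=H_{12}$ and $H_{24}=H_{13}$.

A **staircase** $\Gamma$ is a finite lattice path with steps $(1,0)$ and $(0,-1)$. Let $\Omega$ be the set of squares above $\Gamma$ in its bounding rectangle, and place independent variables on $\Gamma$. The upper right vertices of the squares in $\Omega$ are the **computed** vertices.

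Each $x_v$ is a rational function of the initial variables. Let $\mathbf d_v\in\mathbb Z^\Gamma$ list its degrees in these variables, and let $d_v$ be their sum. For the zigzag $m+n\in\{-1,0\}$, write $d_N$ for the value of $d_v$ on $m+n=N$. The **algebraic entropy** is $\lim N^{-1}\log d_N$.

### Previous results

Consistency around a cube [1, 4, 9] and vanishing entropy [11, 12] are two standard definitions of integrability for quad equations. Their equivalence has been supported by experiment [6, 12].

- ABS classified the consistent cubes of type Q [2]. They are given by Q1–Q4.
- Viallet [12] obtained the formula $d_{m,n}=1+2mn$ for data on the axes, for his family $Q_V$ containing Q4, by computing finitely many degrees.
- Hietarinta and Viallet [6] made a computer search for quadratic equations of zero entropy, estimating entropies by fitting generating functions.
- Roberts and Tran [10] proved polynomial growth for the ABS list and $Q_V$, *assuming* a conjectured recurrence for the common factors of the iterates.
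- Mase [8] gave a rigorous lattice version of Halburd's counting method [5]. It uses patterns of constant singular values and applies to equations such as discrete KdV. In type Q the singular values instead move along curves.

I know of no earlier unconditional proof of polynomial growth for Q4 or $Q_V$, and of no proof that zero entropy forces consistency in type Q.

### New results

**Theorem 1.** For $Q$ of type Q, imposed on the quadrant $m,n\ge0$, the following are equivalent.

1. The algebraic entropy is zero.
2. $Q$ is matched.
3. Site-dependent Möbius changes of variables turn the system into one of Q1–Q4, with parameters $\alpha_m,\beta_n$ on the square $(m,n)$.
4. The system is the bottom of a layer of 3D-consistent cubes, all of whose faces are of type Q.

To state the degree formulas we need one fact from Lemma 4 below. The irreducible components of the four edge curves can be labelled compatibly by one or two **colours**. If there are two, the components of colour $a$ of the bottom, left, top and right curves are graphs of Möbius maps:
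$$x_2=B_ax_1,\qquad x_3=L_ax_1,\qquad x_4=T_ax_3,\qquad x_4=R_ax_2 .$$

Matched equations form **class 0**. The next three classes consist of unmatched equations with two colours. Their conditions are understood up to exchanging the colours and reflecting $m\leftrightarrow n$.

- **Class I:** $T_1=B_1$ and $R_1=L_1$.
- **Class II:** $T_1=B_2$, $R_1=L_1$ and $R_2=L_2$.
- **Class III:** $T_1=B_2$, $R_1=L_2$, $T_2\ne B_1$, $R_2\ne L_1$, $B_1R_2=L_1T_2$, and $Q(x,T_2x,R_2x,B_1R_2x)\equiv0$.

All other equations of type Q form **class IV**.

Put $\mathbf e_v=\mathbf d_v-\mathbf d_{v-(1,1)}$ if $v$ is computed, and $\mathbf e_v=0$ otherwise.

**Theorem 2.** For every $Q$ of type Q, every staircase and every computed vertex $v$,
$$\mathbf d_v=\mathbf d_{v-(1,0)}+\mathbf d_{v-(0,1)}+\mathbf d_{v-(1,1)}-\mathbf c_v,\tag{1}$$
where $\mathbf c_v$ and the entropy $\log\theta$ are as follows. All five classes are nonempty.

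| Class | $\mathbf c_v$ | $d_0,\dots,d_5$ | $\theta$ |
|---|---|---|---|
| 0 | $2\sum_{j\ge1}\mathbf e_{v-(j,j)}$ | 1, 3, 7, 13, 21, 31 | $1$ |
| I | $\sum_{j\ge1}\mathbf e_{v-(j,j)}$ | 1, 3, 7, 15, 31, 63 | $2$ |
| II | $\mathbf e_{v-(1,1)}$ | 1, 3, 7, 15, 31, 65 | $\theta^4=2\theta^3+1$, $\ \theta\approx2.107$ |
| III | $\mathbf e_{v-(2,2)}$ | 1, 3, 7, 17, 41, 97 | $\theta^8=2\theta^7+2\theta^5+1$, $\ \theta\approx2.361$ |
| IV | $0$ | 1, 3, 7, 17, 41, 99 | $1+\sqrt2$ |

Call a system of type-Q equations $Q_{m,n}$ **exactly matched** if adjacent squares have the same polynomial $h$ on their common edge. A matched $Q$ gives such a system. Indeed, if $h_{24}=\lambda h_{13}$ and $h_{34}=\lambda'h_{12}$, multiply $Q$ on the square $(m,n)$ by a square root of $\lambda^m\lambda'^{\,n}$.

We prove the class 0 formula for all exactly matched systems. By fact (B) in Section 5, these include Q1–Q4 with nondegenerate parameters $\alpha_m,\beta_n$.

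**Corollary 3.** Let $A(v)$ be the number of squares of $\Omega$ southwest of $v$.

(a) In class 0, $d_v=1+2A(v)$. For data on the axes, $d_{m,n}=1+2mn$.

(b) In class 0, iterate in homogeneous coordinates from independent data on the axes, without cancelling. Let $\hat X_v$ be the resulting pairs of polynomials and $G_v$ their greatest common divisors. Then the Roberts–Tran recurrence holds for $m,n\ge1$, up to nonzero constants:
$$G_{m+1,n+1}G_{m,n-1}G_{m-1,n}=h_{23}(\hat X_{m,n-1},\hat X_{m-1,n})\,G_{m-1,n-1}G_{m+1,n}G_{m,n+1}.$$

(c) Let $Q$ be any irreducible member of the family $Q_V$, which is defined by
$$Q(x_1,x_2,x_3,x_4)=Q(x_2,x_1,x_4,x_3)=Q(x_3,x_4,x_1,x_2).$$
Then $d_v\le1+2A(v)$, whether or not $Q$ is of type Q. In particular, every equation in the ABS list, including H1–H3, has zero entropy.

Equations outside type Q are not classified here.

### Method

Reading a multi-affine equation as a Möbius transport goes back to [4, 9]. Kels [7] obtains Lax pairs by transporting data *from one face to the opposite face along two routes*. His compatibility condition is a four-leg, face-centred equation.

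We use such an equation in one step, and our treatment of singularities resembles his two routes. A singularity created on one face travels to the diagonally opposite face by the two routes around their common vertex. If the results agree, a four-leg equation recovers the lost initial value and a factor cancels. If they disagree, a finite analysis shows that there is at most one more chance of cancellation. The use of singular edges comes from [2, 3].

## 2. One square

From now on $Q$ is of type Q unless stated otherwise. Let $X=\{Q=0\}\subset(\mathbb P^1)^4$. Let $C_l\subset(\mathbb P^1)^3$ be the scheme on which both coefficients of $Q$, as a linear form in $x_l$, vanish. Put $D_l=C_l\times\mathbb P^1\subset X$. Forgetting $x_l$ gives an isomorphism
$$X\setminus D_l\;\cong\;(\mathbb P^1)^3\setminus C_l.\tag{2}$$

**Lemma 4.**

(a) $C_l$ is a curve, and all three coordinates are nonconstant on each of its components. None of the six matrices $\Lambda_{ij}$ vanishes anywhere. The projections $C_l\to H_{ij}$ are isomorphisms. In particular, no $H_{ij}$ contains a fibre.

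(b) The map $[\Lambda_{ij}]:\mathbb P^1\times\mathbb P^1\to\mathbb P^3$ has finite fibres.

(c) On $C_l$ we have $\partial_jh_{ij}=-\partial_kh_{ik}$.

(d) The six biquadratics are all irreducible, or all products of two distinct irreducible $(1,1)$ forms, or all squares of one such form. Thus, up to a constant, $h_{ij}=\prod_a(f_{ij}^a)^\mu$, where $f_{ij}^a$ has bidegree $(s,s)$ and
$$(\text{number of colours})\cdot\mu s=2 .$$
The components of the four edge curves and of the $C_l$ can be coloured so that the projections of $C_l$ to edge curves preserve colours.

(e) $X$ is irreducible, and is smooth at the generic point of each component $D_l^a$. For an edge $ij$, the divisor of $f_{ij}^a$ on $X$ is $D_k^a+D_l^a$. The divisor of $h_{23}$ is $\mu\sum_a(D_1^a+D_4^a)$. The ideal of $D_4$ has order $\mu$ along each $D_4^a$.

*Proof.* (a) The three vertices other than $l$ are joined by two edges, and $C_l$ projects into both edge curves. These contain no fibres, so fixing any coordinate leaves finitely many points of $C_l$. Since $C_l$ is cut out by two equations, it is a curve with the stated property.

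If $\Lambda_{ij}$ vanished somewhere, $C_l$ would contain a line with $x_i$ constant. So $\Lambda_{ij}$ has rank one along $H_{ij}$. Near each such point some entry is a unit. The equations of $C_l$ then say exactly that $\det\Lambda_{ij}=0$ and that $x_k$ is the kernel, which is a regular function of $(x_i,x_j)$. This gives the isomorphism.

(b) On a contracted curve, some entry of $\Lambda_{ij}$ would have no zero. But every $(1,1)$ form has a zero on every curve.

(c) Where $Q=Q_l=0$, we have $\partial_jh_{ij}=Q_kQ_{jl}-Q_jQ_{kl}$. This is antisymmetric in $j,k$.

(d) These are the only factorizations without fibres, and by (a) the type is common to all six. Suppose there are two components. For generic $x_1$, the two roots of $h_{12}(x_1,\cdot)$ give opposite nonzero values of $\partial_2h_{12}$. By (c), the loop of isomorphisms $H_{12}\to H_{13}\to H_{14}\to H_{12}$ changes this sign three times. It therefore exchanges the components.

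The same holds for the loop $H_{14}\to H_{34}\to H_{24}\to H_{14}$. Inserting the second loop into the first gives $H_{12}\to H_{13}\to H_{34}\to H_{24}\to H_{12}$, which therefore preserves the components. This gives the colouring.

(e) Irreducibility follows from (2), since $\dim D_l=2$. A bilinear form of rank one is a product of linear forms, so $\{h_{ij}=0\}\cap X=D_k\cup D_l$.

The generic point of a component of $D_k$ is not in $D_l$, because $x_k$ is free there. By (2), that component is generically the preimage of a component of $H_{ij}$ in $(\mathbb P^1)^3$. So $X$ is smooth there, and the corresponding factor of $h_{ij}$ has order one. The last assertion follows from $C_4\cong H_{12}$. ∎

## 3. The history of a prime factor

Let $Y_\Gamma=(\mathbb P^1)^\Gamma$, with function field $K$. A **corner** of $\Gamma$ is a square whose left and bottom edges lie on $\Gamma$. Flipping it replaces $x_1$ by $x_4$. This is birational, so all staircases obtained by flips have the same function field.

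Fix the valuation $\nu$ of a prime divisor $Z\subset Y_\Gamma$, and extend it to an algebraic closure of $K$. Let $\xi_v$ be the residue of $x_v$, a point of the projective line over the residue field. The residues satisfy the lattice equation. We say that a square lies in $D_l$, or that an edge lies on a curve, if its residues do. A residue is *nonconstant* if it is not in $\mathbb P^1(\mathbb C)$.

At a given square, we say that $\nu$

- is **regular** if the square lies outside $D_1\cup D_4$, that is, if $h_{23}$ does not vanish on its residues;
- is **born with colour $a$** if its restriction to $\mathbb C(X)$ is the order along $D_1^a$;
- **dies with colour $a$** if this restriction is the order along $D_4^a$.

**Lemma 5.** At a corner of $\Gamma$, one of two things happens. Either $\nu$ is regular and remains a prime divisor after the flip, or $Z$ is the preimage of a component of $H_{23}$ and $\nu$ is born. Symmetrically, at a square whose top and right edges lie on $\Gamma$, either $\nu$ is regular or it dies.

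*Proof.* The flip is an isomorphism where $h_{23}\ne0$. If $h_{23}$ vanishes on $Z$, then $Z$ is the preimage of one of its components. By (2), it corresponds to some $D_1^a$ times the remaining factors $\mathbb P^1$. The last statement follows by reversing both lattice directions. ∎

Call a colour $a$ **active** if the $a$-component of $H_{34}$ is a component of $H_{12}$, and the $a$-component of $H_{24}$ is a component of $H_{13}$. All colours are active exactly in class 0. In classes I–III, only colour 1 is active. It follows that the classes are disjoint.

Put $\ell=1$ in classes 0, I and II, and $\ell=2$ in class III.

**Proposition 6.** In class IV, no square of $\Omega$ lies in $D_4$.

In the other classes, at each square of $\Omega$ the valuation $\nu$ is regular, is born, or dies. It dies at $t\in\Omega$ if and only if $t-(\ell,\ell)\in\Omega$ and it is born there with an active colour. Every death has colour 1 in class I, and colour 2 in classes II and III.

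We prove this by induction on $|\Omega|$, in four steps.

### Step 1. Reduction to a rectangle

If $\nu$ is regular at some corner, flip that corner and apply the induction hypothesis. Otherwise, by Lemma 5, $\Gamma$ has only one corner, since different corners involve different pairs $(x_2,x_3)$. So $\Omega$ is a rectangle.

Discard the initial variables outside this rectangle, which play no role, and translate the corner to $(0,0)$. Then $\nu$ is born at $(0,0)$.

Let $E$ be the algebraic closure of $\mathbb C(\xi_{1,0})$. The residues $\xi_{1,0},\xi_{0,1},\xi_{1,1}$ are nonconstant elements of $E$. The residues
$$\xi_{0,0},\qquad u_m=\xi_{m,0}\ \ (m\ge2),\qquad w_n=\xi_{0,n}\ \ (n\ge2)$$
are algebraically independent over $E$.

For $m\ge1$, let $F_m$ be the algebraic closure of the field generated over $E$ by $u_2,\dots,u_m$ and all the $w_n$. Put $F=\bigcup F_m$. For $m>n$ and $m\ge2$, call $\xi_{m,n}$ **fresh** if it is not in $\mathbb P^1(F_{m-1})$. Define freshness above the diagonal by reflection.

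Let $J\ge1$ be the least index for which the square $(J,J)\in\Omega$ lies in $D_4$. Put $J=\infty$ if there is none.

### Step 2. Squares off the diagonal

We claim the following, together with their reflections, for vertices with $\min(m,n)\le J$ and squares with $\min(m,n)<J$.

(i) $\xi_{m,n}\in\mathbb P^1(F_m)$ for $m\ge1$.

(ii) $\xi_{m,n}$ is fresh if $m\ge n+2$, and nonconstant if $m=n+1$.

(iii) A square with $m>n$ is regular. If its left edge is off $H_{13}$, then $\xi_{m+1,n+1}$ is fresh. Otherwise the square lies in $D_2$.

(iv) If $\xi_{m,n}$ is fresh and $m>n$, then the left edge of the square $(m,n)$ is off $H_{13}$.

Use induction in the order in which the squares are computed. Statements (i) and (ii) hold on the axes and at $(1,1)$. Statement (i) propagates through every later square that is not in $D_4$.

Consider a square with $m>n$. Its residue $\xi_{m+1,n}$ is fresh, while $\xi_{m,n+1}\in\mathbb P^1(F_m)$. As $H_{23}$ has no fibres, the square is regular. If its left edge is off $H_{13}$, then $\Lambda_{13}$ is invertible over $F_m$ and transports freshness to $\xi_{m+1,n+1}$. Otherwise the square lies in $D_2$, and $\xi_{m+1,n+1}$ is nonconstant because $\xi_{m,n}$ is. This proves (iii).

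For (iv), look at the square $(m-1,n)$. Its left edge is defined over $F_{m-1}$. At least one end of this edge is off the diagonal, and so has nonconstant residue. There are two cases.

- The matrix $\Lambda_{13}$ of that square is singular. Then the square lies in $D_2$, so $\xi_{m,n+1}\in\mathbb P^1(F_{m-1})$. Since $\xi_{m,n}$ is fresh and $H_{13}$ has no fibres, $(\xi_{m,n},\xi_{m,n+1})\notin H_{13}$.
- The matrix is invertible. Then $(\xi_{m,n},\xi_{m,n+1})$ is a generic point, over $F_{m-1}$, of the graph of its Möbius map. If this point were on $H_{13}$, the graph would be a component of $H_{13}$, hence defined over $\mathbb C$. By Lemma 4(b), both residues on the left edge of $(m-1,n)$ would be constant, a contradiction.

This proves (iv), and (ii) follows for the new vertex.

Now suppose that $1\le n\le J$ and that $\xi_{n+1,n}$ or $\xi_{n,n+1}$ is fresh. By (i), the square $(n,n)$ is regular. By (iii) and (iv), the same hypothesis holds for $n+1$. Hence $J=\infty$, and all diagonal squares from $(n,n)$ onwards are regular.

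By (iii), this happens with $n=1$ if the birth colour is inactive. The proposition holds in that case, so **assume from now on that the birth colour is active**.

### Step 3. Comparing the two routes

The square $(1,0)$ now lies in $D_2$, and $(0,1)$ lies in $D_3$. Throughout this step, assertions about squares apply as far as the rectangle extends.

**Class 0.** We show that $(1,1)$ lies in $D_4$. Its bottom and left edges lie on their edge curves. If $\mu=2$, each of these curves has just one point over $\xi_{1,1}$, and we are done.

If $\mu=1$, attach to each of the four edges at the vertex $(1,1)$ the derivative of its biquadratic with respect to the outer variable. Call the residues of these derivatives $p_W,p_S,p_N,p_E$. Lemma 4(c), applied to the squares $(0,0)$, $(0,1)$ and $(1,0)$, gives
$$p_W=-p_S,\qquad p_N=-p_W,\qquad p_E=-p_S.$$
Hence $p_N=-p_E$. The derivative distinguishes the two roots, so $(\xi_{1,1},\xi_{2,1},\xi_{1,2})\in C_4$.

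**Unmatched equations.** There are two colours, and we label the active one 1. Suppose that neither $\xi_{n,n+1}$ nor $\xi_{n+1,n}$ is fresh. By (iii), the top and right edges of $(n-1,n-1)$ lie on the graphs of some $B_i$ and $L_j$, and
$$\xi_{n,n+1}=R_i\,\xi_{n,n},\qquad \xi_{n+1,n}=T_j\,\xi_{n,n}.$$
We then say that the square $(n,n)$ has **state** $[i,j]$. These residues are nonconstant, so an edge can lie on two graphs only if the maps coincide. If the states stop before $D_4$ is reached, then $J=\infty$ by Step 2.

We use the following observation and its reflection.

> $(*)$ If $T_1=B_2$ and $R_2\notin\{L_1,L_2\}$, then a square in state $[2,1]$ is not in $D_4$, and there is no next state.

Indeed, its left edge is off $H_{13}$ and its bottom edge has colour 2. So it lies in $D_3^2$. Its right edge is then on the graph of $R_2$, hence off $H_{13}$.

The first state $[i,j]$ is determined by $T_1=B_i$ and $R_1=L_j$.

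*First state $[1,1]$.* This is class I, and the square $(1,1)$ lies in $D_4^1$.

*First state $[2,1]$, or its reflection.* If $R_2=L_2$, this is class II, and $(1,1)$ lies in $D_4^2$. Otherwise $(*)$ gives $J=\infty$.

*First state $[2,2]$.* Here $T_1=B_2$ and $R_1=L_2$. As $Q$ is unmatched, after a reflection we may assume $R_2\notin\{L_1,L_2\}$. A square in state $[2,2]$ then has its left edge off $H_{13}$, so it is not in $D_4$. Its fourth residue is a fixed rational function of its first. Thus the successor of this state, if it exists, does not depend on $n$.

If there is no successor, or the successor is $[2,2]$, then $J=\infty$. The same holds for the successor $[2,1]$, by $(*)$.

Suppose the successor is $[1,j]$, so that the top edge lies on the graph of $B_1$. Then $T_2\ne B_1$. Otherwise the top edge would have colour 2 and the bottom edge colour 1. Since the left edge is off $H_{13}$, the square would lie in $D_1^2\cap D_3^1$. Its right edge would lie on the graphs of both $R_1$ and $R_2$, which is impossible.

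Therefore $T_2\notin\{B_1,B_2\}$, and the successor $[1,2]$ gives $J=\infty$ by the reflection of $(*)$. The successor is $[1,1]$ exactly in class III. In that case the square $(2,2)$ lies in $D_4^2$. The square $(1,1)$ is regular, because its left and top edges are off their edge curves.

We have shown that $J=\infty$ in class IV. In the other classes, $J=\ell$ if $(\ell,\ell)\in\Omega$. If $(\ell,\ell)\notin\Omega$, all squares except $(0,0)$ are regular. Only the case $J=\ell$ remains.

### Step 4. Recovering the lost variable

We show that
$$\xi_{\ell+1,\ell+1}\notin\mathbb P^1(F).\tag{3}$$

Let $x=x_{n,n}$ with $1\le n\le\ell$. The residue map identifies the algebraic closure $E_x$ of $\mathbb C(x)$ with $E$. Each of the four neighbours $y$ of $x$ has residue in $E$. Let $y'\in E_x$ be the element with the same residue, and put $\delta_y=y-y'$. This is nonzero, since $x$ and $y$ are algebraically independent.

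Consider one of the four squares at $x$, with neighbours $y,z$ and opposite vertex $w$. By Step 3, the point $(x,y',z')$ lies on the curve $C_w$ of this square.

**The case $\mu=1$.** Let $(x,y'',z'')$ be the other point of $C_w$ over $x$. Since $Q$ vanishes at both points for every $w$,
$$Q=(y-y')(z-z'')P(w)-(y-y'')(z-z')P'(w).$$
Here $P,P'$ are affine over $E_x$. They are linearly independent, because the matrix $\Lambda$ of the pair $(x,w)$ never vanishes. Denoting residues by a bar, we obtain
$$\overline{\delta_y/\delta_z}=g(\bar w)\qquad\text{for some }g\in PGL_2(E).\tag{4}$$

Multiply (4) around the vertex $(1,1)$. This gives the face-centred equation
$$g_1(\xi_{0,0})\,g_2(\xi_{2,0})\,g_3(\xi_{0,2})\,g_4(\xi_{2,2})=1\qquad(\ell=1).\tag{5}$$
The first three factors are finite and nonzero, since their arguments are transcendental over $E$. So the transport $\xi_{0,0}\mapsto\xi_{2,2}$ is an invertible Möbius map over $F$, which proves (3).

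When $\ell=2$, the description above applies to the squares at the vertices $(1,1)$ and $(2,2)$ with one exception: their common square $(1,1)$, which is regular. Applying (4) to the other three squares at the vertex $(1,1)$ shows that the residue of $\eta_1/\eta_2$ is transcendental over $F$. Here, in the coordinates of the square $(1,1)$,
$$\eta_1=x_3-R_2x_1,\qquad\eta_2=x_2-T_2x_1 .$$

The residues of this square form the generic point of the curve $(x,T_2x,R_2x,B_1R_2x)$ in $X$. Let $\mathcal O$ be the local ring of $X$ along this curve. Both isomorphisms (2), for $l=4$ and $l=1$, apply here. So $(\eta_1,\eta_2)$ and
$$(\eta_1',\eta_2')=(x_3-B_1^{-1}x_4,\ x_2-L_1^{-1}x_4)$$
are both regular systems of parameters of $\mathcal O$. They differ by a matrix in $GL_2(\mathcal O)$, whose residue is in $GL_2(E)$. Hence the residue of $\eta_1'/\eta_2'$ is also transcendental over $F$.

Now $\eta_1',\eta_2'$ are the western and southern deviations $\delta$ at the vertex $(2,2)$. Apply (4) to the three other squares at that vertex. Their opposite vertices have residues $\xi_{1,3}$, $\xi_{3,1}$ and $\xi_{3,3}$. The first two are in $F\setminus E$ by Step 2. So $\xi_{3,3}\notin\mathbb P^1(F)$.

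**The case $\mu=2$.** This occurs only in class 0. The roots $y',z',w'$ over $x$ are unique. Put $Y=y-y'$, $Z=z-z'$ and $W=w-w'$. Then $Q$ vanishes whenever two of these vanish, so
$$Q=aZW+bYW+cYZ+eYZW$$
with coefficients in $E_x$. The three biquadratics involving $x$ are $bcY^2$, $acZ^2$ and $abW^2$. In particular, $abc\ne0$. Dividing $Q=0$ by $abc\,YZW$ gives
$$\frac{Y}{h_{xy}}+\frac{Z}{h_{xz}}+\frac{W}{h_{xw}}\in E_x .$$
Take the alternating sum over the four squares at $x$. By exact matching, the edge terms cancel. The residue of what remains is the additive form of (5), and (3) follows as before.

**End of the induction.** Let $\Gamma^*$ be obtained by flipping all squares with $0\le m,n\le\ell$. Consider the algebraic closure of the field generated by the residues on $\Gamma^*$.

It contains $E$, because $\xi_{\ell+1,\ell}\in E$ is nonconstant. It contains all $u_m$ and $w_n$. For $\ell=2$, this is because the regular square $(2,0)$ expresses $u_2$ through $u_3$, $\xi_{3,1}$ and $\xi_{2,1}\in E$, and likewise for $w_2$. By (3), its transcendence degree is therefore at least $|\Gamma^*|-1$.

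Since $\nu$ is nontrivial, its centre on the smooth variety $Y_{\Gamma^*}$ is a prime divisor, and $\nu$ is the valuation of that divisor. By Lemma 5, $\nu$ dies at $(\ell,\ell)$. Apart from this square and $(0,0)$, all flipped squares are regular. The induction hypothesis for $\Gamma^*$ completes the proof of Proposition 6. ∎

## 4. Counting degrees

### Proof of Theorem 2

Write $x_v$ as a pair $X_v$ of coprime multihomogeneous polynomials of multidegree $\mathbf d_v$. On the square with upper right vertex $v$, the pair $X_4$ is obtained from the two coefficients of $Q(X_1,X_2,X_3,\cdot)$ by cancelling their greatest common divisor $\gamma_v$. This gives (1) with $\mathbf c_v=\deg\gamma_v$.

A prime divides $\gamma_v$ exactly when, for its valuation, the square lies in $D_4$. In class IV this never happens, so $\mathbf c_v=0$.

In the other classes, let $\beta_v^a$ and $\gamma_v^a$ be the products of the primes that are born and that die, respectively, at this square with colour $a$. Proposition 6 and Lemma 4(e) give, up to constants,
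$$\gamma_v=\prod_a(\gamma_v^a)^\mu,\qquad
\frac{f_{24}^a(X_2,X_4)}{f_{12}^a(X_1,X_2)}=\frac{\beta_v^a}{\gamma_v^a},\qquad
h_{23}(X_2,X_3)=\prod_a(\beta_v^a\gamma_v^a)^\mu.\tag{6}$$
For the middle identity, note that $f_{24}^a/f_{12}^a$ has divisor $D_1^a-D_4^a$. It is therefore a unit at every point of the smooth open set $X\setminus(D_1\cup D_4)$. Taking degrees,
$$\deg\beta_v^a=\deg\gamma_v^a+s\,\mathbf e_v.\tag{7}$$

We now apply Proposition 6.

- In class 0, every birth gives a death one step later. Sum (7) over the colours and multiply by $\mu$. This gives $\mathbf c_{v+(1,1)}=\mathbf c_v+2\mathbf e_v$.
- In class I, only colour 1 is active and all deaths have colour 1. So $\mathbf c_{v+(1,1)}=\mathbf c_v+\mathbf e_v$.
- In classes II and III, only colour 1 is active and $\gamma_v^1=1$. So $\mathbf c_{v+(\ell,\ell)}=\mathbf e_v$.

There are no deaths on the first $\ell$ squares of any diagonal. This proves the formulas for $\mathbf c_v$.

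For the zigzag, $d_{-1}=d_0=1$, and these formulas become

- class 0: $d_N=N^2+N+1$;
- class I: $d_N=2^{N+1}-1$ for $N\ge0$;
- class II: $d_N=2d_{N-1}+d_{N-4}$ for $N\ge3$;
- class III: $d_N=2d_{N-1}+d_{N-2}-d_{N-4}+d_{N-6}$ for $N\ge5$;
- class IV: $d_N=2d_{N-1}+d_{N-2}$ for $N\ge1$.

In class III, adding the relations for $N$ and $N-2$ gives $d_N=2d_{N-1}+2d_{N-3}+d_{N-8}$ for $N\ge7$. A positive sequence satisfying a recurrence with nonnegative coefficients stays between two positive multiples of $\theta^N$, where $\theta$ is the positive characteristic root. This gives the entropies.

It remains to give examples. For distinct $p,q\notin\{0,1\}$, let
$$Q^0=(p-1)(qx_1x_2+x_3x_4)-(q-1)(px_1x_3+x_2x_4)-(p-q)(x_1x_4+x_2x_3).$$
At $x_2=x_1$ this equals $(p-1)(x_3-x_1)(x_4-qx_1)$. At $x_2=px_1$ it equals $(p-1)(x_3-qx_1)(x_4-px_1)$. It changes sign under $x_2\leftrightarrow x_3$, $p\leftrightarrow q$.

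For Möbius maps $U,V,W$, the equation $Q^0(x_1,U^{-1}x_2,V^{-1}x_3,W^{-1}x_4)=0$ is of type Q, with
$$B_1=Up,\quad B_2=U,\quad L_1=Vq,\quad L_2=V,$$
$$T_1=WV^{-1},\quad T_2=WpV^{-1},\quad R_1=WU^{-1},\quad R_2=WqU^{-1}.$$
Here $p$ and $q$ act by multiplication. Substitution verifies the following choices.

| Class | $p$ | $q$ | $U(x)$ | $V(x)$ | $W(x)$ |
|---|---|---|---|---|---|
| 0 | $2$ | $3$ | $x$ | $x$ | $x$ |
| I | $2$ | $1/2$ | $1/x$ | $x$ | $1/(2x)$ |
| II | $2$ | $4$ | $1/x$ | $2/x$ | $x/2$ |
| III | $2$ | $-1/2$ | $1/x$ | $1/x$ | $x$ |
| IV | $2$ | $3$ | $x$ | $x$ | $5x$ |

For instance, the class III example is
$$6x_1x_2+3x_3x_4-x_1x_3+2x_2x_4=5(1+x_1x_2x_3x_4),$$
which contains the required curve $(x,\,2/x,\,-1/(2x),\,-x)$. ∎

### Proof of Corollary 3

(a) The sum defining $\mathbf c_v$ telescopes, so
$$d_v=d_{v-(1,0)}+d_{v-(0,1)}-d_{v-(1,1)}+2.$$
The function $1+2A(v)$ satisfies the same recurrence and equals 1 on $\Gamma$.

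(b) By (6) and Proposition 6, $h_{23}(X_2,X_3)=\gamma_v\gamma_{v+(1,1)}$. Substitute $\hat X_v=G_vX_v$ and $\gamma_v=G_v/(G_{v-(1,0)}G_{v-(0,1)}G_{v-(1,1)})$.

(c) The symmetries give $h_{34}=h_{12}$ and $h_{24}=h_{13}$. So every member of $Q_V$ of type Q is matched. Let $Q'$ be one such member, for example a cross-ratio equation.

Since type Q is an open condition, $Q+\varepsilon Q'$ is of type Q over the algebraic closure of $\mathbb C(\varepsilon)$. This field is isomorphic to $\mathbb C$, so (a) applies. Scale the pairs $X_v$ to be polynomial in $\varepsilon$ and nonzero at $\varepsilon=0$. Their values at $\varepsilon=0$ then solve $Q=0$.

As $Q$ is irreducible, $h_{23}\not\equiv0$. Otherwise $Q$ would factor over $\mathbb C(x_2,x_3)$, and hence over $\mathbb C$ by Gauss's lemma. So the flips for $Q$ are birational, and its solution with independent initial data is unique. Setting $\varepsilon=0$ cannot increase degrees, which gives the bound. ∎

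## 5. Proof of Theorem 1

Theorem 2 gives $(1)\Leftrightarrow(2)$.

The families Q1–Q4 are 3D-consistent with an arbitrary third parameter [1]. Choose this parameter outside a countable set, so that all side faces are of type Q. This gives $(3)\Rightarrow(4)$.

By [2, Theorem 1], in a consistent cube of type Q the two faces at any edge have proportional biquadratics on that edge. Adjacent cubes of a layer share a side face, so $(4)\Rightarrow(2)$.

It remains to prove $(2)\Rightarrow(3)$. We use two facts from [2, Lemma 1, Theorems 2 and 3, and the proof of Theorem 3]. Changes of variables act through $SL_2$ on homogeneous coordinates, so they preserve exact matching.

**(A)** Up to scaling and $SL_2$, every binary quartic is one of the polynomials $r$ below, where $\delta\in\{0,1\}$. Suppose a biquadratic $h(x,y)$ without fibres has discriminant $r(x)$ with respect to $y$. Then a change of $y$ alone turns it into some $h_\alpha$, whose other discriminant is $r(y)$.

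| $r(x)$ | $h_\alpha(x,y)$ |
|---|---|
| $(x^2-1)(\kappa^2x^2-1)$ | $\big(\kappa^2\operatorname{sn}^2\!\alpha\;x^2y^2+2\operatorname{sn}'\!\alpha\;xy-x^2-y^2+\operatorname{sn}^2\!\alpha\big)/(2\operatorname{sn}\alpha)$ |
| $x^2-\delta$ | $\big(\alpha(x^2+y^2)-(1+\alpha^2)xy\big)/(1-\alpha^2)+\delta(1-\alpha^2)/(4\alpha)$ |
| $x$ | $(x-y)^2/(4\alpha)-\alpha(x+y)/2+\alpha^3/4$ |
| $\delta$ | $(x-y)^2/(2\alpha)-\delta\alpha/2$ |

**(B)** Let $P_{\alpha,\beta}$ be the corresponding normal form Q4, Q3, Q2 or Q1, as in [2, (29)–(32)]. Its horizontal edges carry $c\,h_\alpha$ and its vertical edges carry $c\,h_\beta$. Up to a nonzero numerical factor, $c$ is

- $\operatorname{sn}\alpha\operatorname{sn}\beta\operatorname{sn}(\alpha+\beta)$ for Q4;
- $(\alpha-\alpha^{-1})(\beta-\beta^{-1})(\alpha\beta-\alpha^{-1}\beta^{-1})$ for Q3;
- $\alpha\beta(\alpha+\beta)$ for Q2 and Q1.

Suppose that $h_\alpha$ and $h_\beta$ are defined but $c$ is zero or infinite. The table then shows that $h_\beta$ becomes $-h_\alpha$ under an $SL_2$ change of $y$ inducing $y\mapsto\pm y$ or $y\mapsto\pm1/(\kappa y)$.

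**Lemma 7.** Let $Q,Q'$ be of type Q.

(a) The identity $h_{13}(x,y)=-h_{12}(x,y)$ cannot hold.

(b) If $Q$ and $Q'$ have the same ratio $h_{13}/h_{12}$, they differ only by a scalar and a Möbius change of $x_4$.

*Proof.* Solve $Q=0$ as $x_4=\Phi(x_1,x_2,x_3)$. On $X$ we have $h_{12}=Q_3Q_4$ and $h_{13}=Q_2Q_4$. Hence
$$(h_{12}\partial_2-h_{13}\partial_3)\Phi=0.\tag{8}$$

(a) If the identity held, (8) would make $\Phi(x_1,y,y)$ independent of $y$. Then $Q$ would be proportional to $x_2-x_3$ for all $(x_1,x_4)$ on a curve. This contradicts Lemma 4(b) for $\Lambda_{14}$.

(b) For generic $x_1$, the level curves of $\Phi$ form a pencil of $(1,1)$ curves. Its general member is irreducible, since $h_{14}\not\equiv0$. By (8), $Q'$ gives the same pencil.

So the two coefficients of $Q'$ in $x_4$ are obtained from those of $Q$ by an invertible matrix of rational functions of $x_1\in\mathbb P^1$. The two coefficients of $Q$ are linearly independent forms in $(x_2,x_3)$ for *every* $x_1$, because $\Lambda_{14}$ never vanishes. The matrix therefore has no poles and is constant. ∎

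Now let $Q$ be matched, and scale the equations to make the system exactly matched. By Lemma 4(c), all edges at a given vertex have the same discriminant in that vertex's variable. After one overall scaling and a change of $x_{0,0}$, the discriminant at the origin is one of the polynomials $r$.

Using (A), change the variables along the two axes one after another. The edges on the axes then carry $h_{\alpha_m}$ and $h_{\beta_n}$.

Proceed square by square. Suppose the bottom and left edges of $(m,n)$ carry $h_{\alpha_m}$ and $h_{\beta_n}$. By Lemma 7(a) and the remark after (B), the constant $c$ for $P_{\alpha_m,\beta_n}$ is finite and nonzero. So $P_{\alpha_m,\beta_n}$ is of type Q.

By Lemma 7(b), a change of $x_{m+1,n+1}$ makes the equation on this square a multiple of $P_{\alpha_m,\beta_n}$. By (B), its top and right edges then carry $h_{\alpha_m}$ and $h_{\beta_n}$. Exact matching passes these to the next squares. The induction covers the quadrant and proves (3). ∎

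## References

1. V. E. Adler, A. I. Bobenko, Yu. B. Suris, *Classification of integrable equations on quad-graphs. The consistency approach*, Comm. Math. Phys. 233 (2003), 513–543.
2. V. E. Adler, A. I. Bobenko, Yu. B. Suris, *Discrete nonlinear hyperbolic equations. Classification of integrable cases*, Funct. Anal. Appl. 43 (2009), 3–17. Numbering follows arXiv:0705.1663.
3. J. Atkinson, *Singularities of type-Q ABS equations*, SIGMA 7 (2011), 073.
4. A. I. Bobenko, Yu. B. Suris, *Integrable systems on quad-graphs*, Int. Math. Res. Not. 2002, no. 11, 573–611.
5. R. G. Halburd, *Elementary exact calculations of degree growth and entropy for discrete equations*, Proc. R. Soc. A 473 (2017).
6. J. Hietarinta, C. Viallet, *Searching for integrable lattice maps using factorization*, J. Phys. A 40 (2007), 12629–12643.
7. A. P. Kels, *Lax matrices for lattice equations which satisfy consistency-around-a-face-centered-cube*, arXiv preprint, July 2020.
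8. T. Mase, *Exact calculation of degrees for lattice equations: a singularity approach*, Nonlinearity 39 (2026), 015022.
9. F. W. Nijhoff, *Lax pair for the Adler (lattice Krichever–Novikov) system*, Phys. Lett. A 297 (2002), 49–58.
10. J. A. G. Roberts, D. T. Tran, *Algebraic entropy of (integrable) lattice equations and their reductions*, arXiv:1703.01069.
11. S. Tremblay, B. Grammaticos, A. Ramani, *Integrable lattice equations and their growth properties*, Phys. Lett. A 278 (2001), 319–324.
12. C. M. Viallet, *Integrable lattice maps: $Q_5$, a rational version of $Q_4$*, arXiv:0802.0294.
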